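# Exact dynamics of Anderson localization in discrete time quantum walks with random coins

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve exactly for the spreading of a wave packet in a discrete time quantum walk with static random coins. The coins form a one-parameter ensemble of $2N\times 2N$ unitary matrices which contains the Haar measure. All eigenstates have the same localization length $L$, which can take any value for the two-component walk $N=1$. For every $N$ and at every time $t$, we express the mean absolute displacement and the return probability through the transmission eigenvalues of a single coin. For $N=1$ the displacement at even times equals $Lt/(L+t)$. For large $N$ our formula covers the entire crossover from diffusion to localization. We also obtain the joint distribution of the eigenstate intensities, and the averaged infinite-time profile at every distance. These formulas involve no weak disorder, continuum or large $N$ approximation.

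## I. INTRODUCTION

A discrete time quantum walk alternates local unitary operations, called coins, with a spin-dependent shift. Static disorder in the coins stops its ballistic spreading. This form of Anderson localization was observed with photons [1], proved in one dimension [2,3], and recently proved at strong disorder on general graphs [4]. Vakulchyk, Fistul, Qin and Flach [5] computed the localization length for the general $U(2)$ coin. For maximal phase disorder and a coin with transmission probability $\cos^2\theta$, they obtained the frequency-independent value

$$L=-1/\ln|\cos\theta| . \tag{1}$$

Culver, Sathe and Roy [6] later treated arbitrary phase disorder by expanding in the reflection amplitude.

The localization length fixes only the tails of the eigenstates. Experiments measure how far a packet has moved after $t$ steps and how much of it remains at the origin. Explicit results for such quantities are known in two limits. For one channel with weak scattering, Berezinskii's technique [7] leads to Gogolin's infinite-time profile [8]. For thick wires, the supersymmetric sigma model gives the same profile [9,10], and Khalaf and Ostrovsky [11] used it to compute the time-dependent return probability.

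Closest to our setting is the work of Medina-Guerra, Gornyi and Gefen [12] on the finite one-channel chain of Killip and Nenciu [13]. Using a Palm measure [14], they show that successive intensity ratios of an eigenstate are independent beta-prime variables. They then evaluate the infinite-time profile in a continuum limit. To our knowledge, no exact formula for the spreading at all times has been available for a localized lattice model with a finite localization length and an arbitrary number of channels.

Here we derive such formulas. We keep the maximal phase disorder of Ref. [5], randomize $\theta$ as well, and allow $N$ channels in each direction. The localization length remains frequency independent, and the averaged dynamics becomes solvable. The main results are Eqs. (12), (13) and (20). The finite-time formulas follow from the exact distribution of the reflection matrix of a half-infinite lattice and one integration by parts.

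Section II defines the model and expresses the observables through reflection matrices. Section III states the results, Sec. IV proves them, and Sec. V concludes.

## II. MODEL

The wave function on site $n\in\mathbb Z$ has a right-moving and a left-moving part, $\psi_{\pm,n}\in\mathbb C^N$. We group the amplitudes by bonds. Bond $n$ joins sites $n$ and $n+1$, and carries $u_n=\psi_{+,n+1}$ and $v_n=\psi_{-,n}$. One step $U$ of the walk reads

$$\begin{pmatrix}u_n\\ v_{n-1}\end{pmatrix}(t+1)=C_n\begin{pmatrix}u_{n-1}\\ v_n\end{pmatrix}(t),\qquad C_n=\begin{pmatrix}\tau_n&r_n'\\ r_n&\tau_n'\end{pmatrix}\in U(2N). \tag{2}$$

For $N=1$ this is the walk of Ref. [5], with $|\tau|=|\cos\theta|$. We write $|\cdot|$ for vector norms, $\|\cdot\|$ for the Hilbert–Schmidt norm, and $\langle\cdot\rangle$ for averages.

### A. Disorder

The coins are independent, with distribution

$$d\mathcal P(C)\propto\det(\tau^\dagger\tau)^{\kappa}\,dC,\qquad \kappa>-1,\qquad a\equiv N+\kappa , \tag{3}$$

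where $dC$ is the Haar measure. Haar coins have $a=N$. For $N=1$ the three coin phases are uniform, and $T=\cos^2\theta$ has density $aT^{a-1}$ with any $a>0$. This is the law of Ref. [13] with a site-independent parameter.

An $N\times N$ block of a Haar matrix in $U(2N)$ is uniformly distributed on the ball $r^\dagger r<1$ [15]. Under (3), each of $r$ and $r'$ therefore has density proportional to $\det(1-r^\dagger r)^\kappa$. The eigenvalues $T_j\in(0,1)$ of $\tau^\dagger\tau$ form a Jacobi ensemble, whose moments we call $M_k$:

$$\mathcal P(T_1,\dots,T_N)\propto\prod_{i<j}(T_i-T_j)^2\prod_jT_j^\kappa,\qquad M_k=\Big\langle\sum_{j=1}^NT_j^k\Big\rangle . \tag{4}$$

### B. Symmetries

The ensemble is *isotropic*: its law is unchanged when a coin is multiplied on either side by an element of $U(N)\times U(N)$. In particular, $U$ and $e^{i\omega}U$ have the same law. The ensemble is also invariant under translations and under the *mirror* map $u_n\leftrightarrow v_{-n}$.

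Let $\Pi_n$ project on bond $n$. The averaged distribution of an unpolarized walker started on bond $0$, and its mean absolute displacement, are

$$p_t(n)=\frac{1}{2N}\big\langle\|\Pi_nU^t\Pi_0\|^2\big\rangle=p_t(-n),\qquad \ell_t=\sum_n|n|\,p_t(n). \tag{5}$$

By isotropy and mirror symmetry, every fixed initial state on bond $0$ gives the same $\ell_t$ and the same return probability $p_t(0)$.

### C. Reflection matrix approach

This subsection uses only the independence of the coins and the symmetries above. Take $0<z<1$ and put $x=z^2$. Let $Q$ project on the sites $n\ge1$, let $\bar Q=1-Q$, and let $\Pi^u,\Pi^v$ project on $u_0,v_0$. Define

$$B=z\Pi^vU(1-zQUQ)^{-1}\Pi^u,\qquad K=z\Pi^uU(1-z\bar QU\bar Q)^{-1}\bar Q,\qquad A=K\Pi^v. \tag{6}$$

The $N\times N$ matrices $B$ and $A$ describe reflection from the right and left halves of the lattice. They are independent and identically distributed. Their law is invariant under left and right multiplication by unitary matrices.

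Consider the solution of $\psi=\eta+zU\psi$ for a source $\eta$ on the bonds $n\le0$. Projecting with $Q$ and $\bar Q$ gives $Q\psi=(1-zQUQ)^{-1}u_0$ and

$$u_0=G(\Pi^u\eta+K\eta),\qquad v_0=\Pi^v\eta+Bu_0,\qquad G=(1-AB)^{-1}. \tag{7}$$

Unitarity of $U$ implies $|Q\psi|^2=|u_0|^2+x|Q\psi|^2-|Bu_0|^2$. Similarly, $\chi=K^\dagger e$ solves $\chi=z\bar QU^\dagger(e+\chi)$, so that $|\chi|^2=x(|e|^2+|\chi|^2-|A^\dagger e|^2)$. Hence

$$|\Pi_{\ge1}\psi|^2=\frac{u_0^\dagger(x-B^\dagger B)u_0}{1-x},\qquad 1+KK^\dagger=\frac{1-xAA^\dagger}{1-x}. \tag{8}$$

In particular $B^\dagger B\le x$, and likewise $A^\dagger A\le x$. The following series therefore converge geometrically:

$$\begin{aligned}
\mathcal E&=\sum_{k\ge1}\big\langle\|(AB)^k\|^2\big\rangle,\qquad
\mathcal J=\sum_{k\ge1}\frac1k\big\langle|\mathrm{tr}(AB)^k|^2\big\rangle,\\
\mathcal O&=\sum_{k\ge0}\big\langle\|(AB)^kA\|^2+\|B(AB)^k\|^2\big\rangle .
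\end{aligned} \tag{9}$$

Because overall phases are uniform, different powers of $U$ do not interfere on average. The same holds for different powers of $AB$. Summing (7) over a basis of sources on bond $0$, we find

$$2N\sum_{t\ge0}x^tp_t(0)=2N+2\mathcal E+\mathcal O. \tag{10}$$

Exactly $n$ pairs of bonds at distance $n$ lie on opposite sides of a given site. Therefore $N\ell_t=\langle\|\Pi_{\ge1}U^t\Pi_{\le0}\|^2\rangle$, and Eqs. (7) and (8) yield

$$\begin{aligned}
N\sum_{t\ge0}x^t\ell_t&=\frac{\big\langle\mathrm{tr}\,(x-B^\dagger B)G(1-xAA^\dagger)G^\dagger\big\rangle}{(1-x)^2}\\
&=\frac{x}{(1-x)^2}\Big[N+2\mathcal E-\frac{1+x^2}{2x}\,\mathcal O\Big].
\end{aligned} \tag{11}$$

## III. RESULTS ON SPREADING AND LOCALIZATION

Unless a special case is indicated, the results hold for the ensemble (3) with any $N\ge1$ and $\kappa>-1$.

### A. Finite times

For all integers $k,t\ge0$,

$$\boxed{\;\ell_{2k}=\frac{2k}{N}M_k,\qquad \ell_{2k+1}=\frac{\ell_{2k}+\ell_{2k+2}}{2},\;} \tag{12}$$

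$$\boxed{\;p_t(0)=1-\ell_t+\frac1N\sum_{s=2}^{t}(1-a\partial_a)M_{\lfloor s/2\rfloor}.\;} \tag{13}$$

The derivative is taken at fixed $N$. Thus the interference of all paths on the infinite lattice reduces to moments of one coin.

For $N=1$ we have $M_k=a/(a+k)$. With $L=2a$, which is the localization length by Eq. (19) below, we obtain for even $t\ge2$

$$\ell_t=\frac{Lt}{L+t},\qquad p_t(0)=\sum_{k=0}^{t/2-1}\frac{a^2}{(a+k)^2(a+k+1)^2}. \tag{14}$$

For Haar $U(2)$ coins this gives $\ell_4=4/3$ and $p_4(0)=5/18$, as does a direct sum over the sixteen four-step paths.

The first formula in (14) also holds asymptotically for the fixed-angle models of Ref. [5]. For maximal disorder in either of their phases $\varphi$ or $\varphi_2$, with $L$ given by (1), we prove that $\ell_t/L-t/(L+t)\to0$ as $\theta\to0$. The convergence is uniform for bounded $t/L$.

For general $N$, Eq. (12) can be written with a single Jacobi polynomial:

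$$\ell_{2k}=L\Big[1-\frac aN\int_0^1T^{k+\kappa}\big[P^{(1,\kappa)}_{N-1}(2T-1)\big]^2dT\Big]. \tag{15}$$

The displacement therefore increases monotonically and saturates exactly at $L$, with $\ell_t=L-NL^2/t+O(t^{-2})$. For Haar coins with $N\to\infty$ at fixed $\gamma=L^2/t$,

$$\ell_t/L\to e^{-\gamma}\,[I_0(\gamma)+I_1(\gamma)], \tag{16}$$

where $I_0,I_1$ are modified Bessel functions. For $\gamma\gg1$ this reduces to the diffusive law $\ell_t\simeq\sqrt{2t/\pi}$.

### B. Eigenstates

Almost surely the spectrum of $U$ is pure point and simple. For a normalized eigenstate $U\psi=e^{-i\omega}\psi$, let $w_n=|u_n|^2+|v_n|^2$. Let $X_{\pm1},X_{\pm2},\dots$ be independent variables with the beta-prime density

$$\frac{\Gamma(2a+1)}{\Gamma(a)\Gamma(a+1)}\,\frac{X^{a-1}}{(1+X)^{2a+1}},\qquad X>0. \tag{17}$$

Put $W_0=1$ and $W_{\pm n}=X_{\pm1}\cdots X_{\pm n}$. Then for every measurable $f\ge0$,

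$$\frac1{2N}\Big\langle\sum_\psi w_0\,f\big(\omega,\{w_n/w_0\}\big)\Big\rangle=\int_0^{2\pi}\frac{d\omega}{2\pi}\,\big\langle f\big(\omega,\{W_n\}\big)\big\rangle . \tag{18}$$

This extends the one-channel, finite-chain law of Ref. [12] to the infinite lattice with $N$ channels. Since $\langle\ln X\rangle=-1/a$, almost surely every eigenstate satisfies $\sqrt{w_n}=e^{-|n|/L+o(n)}$ with

$$L=2a . \tag{19}$$

### C. Infinite-time profile

Let $p_\infty(n)$ be the long-time average of $p_t(n)$. For every $n$,

$$\boxed{\;p_\infty(n)=\frac2a\int_0^\infty\nu\tanh(\pi\nu)\,g(\nu)^2\,\Lambda(\nu)^{|n|+1}\,d\nu ,\;} \tag{20}$$

where

$$\Lambda(\nu)=\frac{|\Gamma(a+\frac12+i\nu)|^2}{\Gamma(a)\Gamma(a+1)},\qquad g(\nu)=\int_0^\infty\frac{a\,y^{a-1}\phi_\nu(y)}{(1+y)^{a+1}}\,dy,$$

and $\phi_\nu(y)={}_2F_1(\tfrac12+i\nu,\tfrac12-i\nu;1+a;-y)$. Although the relaxation depends on $N$, the final profile depends only on $L$. At the origin,

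$$p_\infty(0)=2a^2\sum_{k\ge0}\frac1{(a+k)^2}-2a-1 . \tag{21}$$

For Haar $U(2)$ coins, $p_\infty(0)=\pi^2/3-3$, and the integrand of (20) is elementary:

$$\Lambda=\frac{\pi(\frac14+\nu^2)}{\cosh\pi\nu},\qquad g=\frac{1-\Lambda}{\frac14+\nu^2}. \tag{22}$$

For $a\to\infty$ with $n/a\to\xi\ne0$, we recover the continuum profile of Refs. [8,9]:

$$a\,p_\infty(n)\to2\pi^2\int_0^\infty\frac{\nu\sinh\pi\nu}{\cosh^3\pi\nu}\big(\tfrac14+\nu^2\big)^2e^{-(\frac14+\nu^2)|\xi|}\,d\nu . \tag{23}$$

## IV. ANALYTICAL DERIVATIONS

### A. Finite times

#### 1. Distribution of the reflection matrix

Write $B=zR_1$, and define $R_n$ in the same way for the sites $\ge n$. Inserting $v_n=zR_{n+1}u_n$ into $\psi=zU\psi$ at site $n$ gives

$$R_n=\Phi_{C_n}(xR_{n+1}),\qquad \Phi_C(S)=r+\tau'S(1-r'S)^{-1}\tau . \tag{24}$$

By current conservation, $\Phi_C$ maps contractions to contractions and unitary matrices to unitary matrices.

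The recursion has only one stationary law on contractions. To see this, iterate it $j$ times from two fixed contractions. The results are contraction-valued analytic functions in $|x|<1$ which agree to order $x^{j-1}$. By the Schwarz lemma, they differ by at most $2x^j$ in operator norm.

To find the stationary law we use the Möbius maps of the matrix ball,

$$\mathcal M_r(S)=r+(1-rr^\dagger)^{1/2}S(1+r^\dagger S)^{-1}(1-r^\dagger r)^{1/2}.$$

They satisfy $\mathcal M_r^{-1}=\mathcal M_{-r}$ and preserve the measure $d\lambda(S)=\det(1-S^\dagger S)^{-2N}dS$ [16]. They also obey

$$1-\mathcal M_r(S)^\dagger\mathcal M_r(S)=\Theta^\dagger\Theta,\qquad \Theta=(1-S^\dagger S)^{1/2}(1+r^\dagger S)^{-1}(1-r^\dagger r)^{1/2}. \tag{25}$$

Exchanging $r$ and $S$ turns $\Theta$ into $\Theta^\dagger$. Thus $\mathcal M_r(S)$ and $\mathcal M_S(r)$ have the same singular values.

Unitarity of the coin allows us to write $\tau=V_1(1-r^\dagger r)^{1/2}$, $\tau'=(1-rr^\dagger)^{1/2}V_2$ and $r'=-V_1r^\dagger V_2$ with unitary $V_1,V_2$. Then $\Phi_C(S)=\mathcal M_r(V_2SV_1)$. We claim that the stationary law is

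$$d\mathcal P(R)\propto\left[\frac{\det(1-R^\dagger R)}{\det(1-x^2R^\dagger R)}\right]^{N+a}d\lambda(R). \tag{26}$$

Let $R$ have this law and be independent of $C$. Then $V_2RV_1$ has the same law and is independent of $r$. The singular values of $\Phi_C(xR)$ are therefore distributed as those of $R'=\mathcal M_{xR}(r)$. The density of $r$ with respect to $\lambda$ is proportional to $\det(1-r^\dagger r)^{N+a}$. Substituting $r=\mathcal M_{-xR}(R')$ and using (25), we get

$$d\mathcal P(R,R')\propto\left[\frac{\det(1-R^\dagger R)\det(1-R'^\dagger R')}{|\det(1-xR^\dagger R')|^2}\right]^{N+a}d\lambda(R)\,d\lambda(R').$$

This expression is symmetric, so $R'$ also has the law (26). By isotropy, the law of $\Phi_C(xR)$ is determined by that of its singular values. This proves the claim. Equation (26) is a lattice counterpart of the Laguerre ensemble known for weakly scattering waveguides with gain or absorption [17].

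The eigenvalues $\rho_j$ of $R^\dagger R$ have density proportional to

$$\prod_{i<j}(\rho_i-\rho_j)^2\prod_j(1-\rho_j)^\kappa(1-x^2\rho_j)^{-2N-\kappa}.$$

The substitution

$$\rho_j=\frac{1-T_j}{1-x^2T_j} \tag{27}$$

turns this into the density (4). Expanding in $x$, we obtain

$$\beta(x,a)\equiv\langle\|B\|^2\rangle=Nx-\Big(\frac1x-x\Big)m,\qquad m=\sum_{k\ge1}M_kx^{2k}. \tag{28}$$

#### 2. Integration by parts

By (26), the density of $B$ with respect to Lebesgue measure is

$$\mathcal P(B)\propto\det(1-B^\dagger B/x)^{a-N}\det(1-xBB^\dagger)^{-N-a}.$$

Fix $A$ and let $F=-\sum_{k\ge1}\mathrm{tr}(AB)^k/k$. This function is holomorphic in $B$, with $dF=\mathrm{tr}(F'dB)$ and $F'=-GA$. Introduce the derivative

$$\delta=\sum_{ij}V_{ij}\frac{\partial}{\partial(B^\dagger)_{ij}},\qquad V=(1-B^\dagger B/x)\,F'\,(1-xBB^\dagger),$$

and abbreviate $f_1=\mathrm{tr}\,F'B$ and $f_2=\mathrm{tr}\,F'BB^\dagger B$. Direct differentiation gives

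$$\begin{aligned}
\sum_{ij}\frac{\partial V_{ij}}{\partial(B^\dagger)_{ij}}&=-N(f_1/x-f_2)-N(xf_1-f_2),\\
\delta\ln\mathcal P&=-(a-N)(f_1/x-f_2)+(N+a)(xf_1-f_2).
\end{aligned}$$

The terms with $f_2$ cancel in the sum, which equals $-a(1/x-x)f_1$. Since $\delta\bar F=\mathrm{tr}\,VF'^\dagger$, integration by parts yields

$$\big\langle\mathrm{tr}\,VF'^\dagger\big\rangle=a\Big(\frac1x-x\Big)\big\langle\bar Ff_1\big\rangle . \tag{29}$$

For $\kappa\ge2$ there is no boundary term, because the density extended by zero is continuously differentiable. Before normalization, both sides are analytic in $\kappa$ for $\mathrm{Re}\,\kappa>-1$. Hence (29) holds for all $\kappa>-1$.

We now average over $A$, and allow its law to have *different* parameters $(x',a')$. On the right, $\langle\bar Ff_1\rangle=\mathcal J$. The left side is

$$\big\langle\|GA\|^2+\|BGAB\|^2-x\|GAB\|^2-x^{-1}\|BGA\|^2\big\rangle .$$

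Both laws are invariant under transposition, so $\langle\|(BA)^k\|^2\rangle=\langle\|(AB)^k\|^2\rangle$. Expanding $G$, we arrive at

$$\mathcal O-\Big(\frac1x+x\Big)\mathcal E-a\Big(\frac1x-x\Big)\mathcal J=\beta(x,a). \tag{30}$$

The sums $\mathcal O,\mathcal E,\mathcal J$ are symmetric under the exchange of $A$ and $B$. Therefore (30) also holds with the same three sums and with $(x,a)$ replaced by $(x',a')$. The sums are continuous in the parameters, by (27) and dominated convergence. We subtract the two equations, form difference quotients, and let $(x',a')\to(x,a)$. This gives

$$\partial_a\beta=-\Big(\frac1x-x\Big)\mathcal J,\qquad \partial_x\beta=\Big(\frac1{x^2}-1\Big)\mathcal E+a\Big(\frac1{x^2}+1\Big)\mathcal J . \tag{31}$$

#### 3. Displacement and return probability

Equations (30) and (31) determine all three sums. With (28) and $h=(1-a\partial_a)m$,

$$\mathcal J=\partial_am,\qquad \mathcal E=\frac{Nx^2+(1+x^2)h}{1-x^2}-x\partial_xm,\qquad \mathcal O=Nx-\frac{1-x^2}{x}h+\frac{1+x^2}{x}\mathcal E .$$

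Substitution into (11) and (10) gives

$$\sum_tx^t\ell_t=\frac{(1+x)^2}{2N}\,\partial_xm,\qquad \sum_tx^t\,[p_t(0)+\ell_t]=\frac{N+(1+x)h}{N(1-x)} . \tag{32}$$

Comparing coefficients proves (12) and (13).

To derive (15), write $M_k=\int_0^1T^k\varrho\,dT$. Here $\varrho=T^\kappa\sum_{j<N}q_j^2$, and the $q_j$ are the orthonormal polynomials for the weight $T^\kappa$ [15]. The operator $\mathcal A=T\partial_T+(\kappa+1)/2$ preserves the polynomials of degree less than $N$. Integration by parts shows that its matrix elements satisfy $\mathcal A_{ij}+\mathcal A_{ji}=q_i(1)q_j(1)$. Hence

$$(T\varrho)'=2T^\kappa\sum_{j<N}q_j\,\mathcal Aq_j=T^\kappa\Big[\sum_{j<N}q_j(1)q_j(T)\Big]^2 .$$

The polynomial in brackets is orthogonal to all lower degrees for the weight $(1-T)T^\kappa$. At $T=1$ it equals $\sum_{j<N}(2j+\kappa+1)=Na$. It is therefore $aP_{N-1}^{(1,\kappa)}(2T-1)$. The identity $kM_k=Na-\int_0^1T^k(T\varrho)'dT$ now gives (15).

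For (16), put $\kappa=0$ and $T=1-s^2/4N^2$. The ratio $P^{(1,0)}_{N-1}(2T-1)/N$ is bounded by one in modulus and tends to $2J_1(s)/s$ [18]. By dominated convergence,

$$1-\ell_t/L\to2\int_0^\infty e^{-s^2/2\gamma}J_1(s)^2\,\frac{ds}{s}.$$

This expression vanishes as $\gamma\to0$, and its $\gamma$ derivative equals $e^{-\gamma}I_1(\gamma)/\gamma$ by Weber's integral [18]. The function $1-e^{-\gamma}(I_0+I_1)$ has the same two properties, which proves (16).

#### 4. Fixed coin angle

Let $N=1$. Redefining the phases of $u_n$ and $v_n$ makes all $\tau_n,\tau_n'$ positive. It follows that the probabilities depend only on $|r_n|$ and on the round-trip phases $\arg(r_n'r_{n+1})$. In the notation of Ref. [5], these phases are $\pi+\varphi_n+\varphi_{n+1}+\varphi_{2,n}-\varphi_{2,n+1}$. They are independent and uniform for maximal disorder in $\varphi$ or in $\varphi_2$. Both models are thus equivalent to the isotropic ensemble with fixed $\theta$.

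We compare this ensemble with (3) as $L\to\infty$. In both, $\langle|r|^2\rangle\simeq2/L$ and $\langle|r|^4\rangle=O(L^{-2})$. The function $\mathcal M_S(r)^k$ is holomorphic in $r$ and bounded by one. By Parseval's identity, the average of its squared modulus over the phase of $r$ is

$$|S|^{2k}+k^2|S|^{2k-2}(1-|S|^2)^2|r|^2,$$

up to an error of at most $|r|^4$.

Put $x=e^{-s/L}$ with $s>0$. Stationarity of (24) then shows that every limit point $b_k$ of the moments $\langle|R|^{2k}\rangle$ obeys

$$s\,b_k=k\,(b_{k+1}-2b_k+b_{k-1})\quad(k\ge1),\qquad b_0=1 .$$

This is Berezinskii's recursion [7]. Its bounded solution is unique, since a solution with $b_0=0$ and $b_1>0$ is convex and unbounded. Hence $\rho=|R|^2$ has the same limiting law in both ensembles.

For $N=1$, Eq. (11) reads

$$\sum_tx^t\ell_t=\frac{x}{(1-x)^2}\Big\langle\frac{(1-\rho)(1-x^2\rho')}{1-x^2\rho\rho'}\Big\rangle ,$$

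where $\rho'$ is an independent copy of $\rho$. The averaged function is continuous in $(\rho,x^2\rho')$ on the closed unit square. The Laplace transforms of $\ell_t/L$, viewed as a function of $t/L$, therefore have the same limit in both ensembles. Since $\ell_0=0$ and $|\ell_{t+1}-\ell_t|\le1$, the Arzelà–Ascoli theorem and the uniqueness of Laplace transforms give the convergence stated after Eq. (14).

### B. Eigenstates

#### 1. Decaying solutions

Fix $\omega$. By isotropy we may take $\omega=0$. The Haar measure on $U(N)$ is stationary for (24) at $x=1$, again by isotropy. Kolmogorov's extension theorem thus provides unitary matrices $R_n=\Phi_{C_n}(R_{n+1})$, with $C_n$ independent of $(C_j,R_j)_{j>n}$. For every $u_0$, the sequence

$$u_n=D_nu_{n-1},\qquad v_n=R_{n+1}u_n,\qquad D_n=(1-r_n'R_{n+1})^{-1}\tau_n \tag{33}$$

solves the eigenvalue equation on the right half of the lattice.

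Conditionally on $(C_j,R_j)_{j>n}$, isotropy absorbs $R_{n+1}$ into $C_n$. The $D_n$ are therefore independent copies of $D=(1-r')^{-1}\tau$, whose law is invariant under right multiplication by unitary matrices. As in Newman's treatment of isotropic products [19], the ratios $|u_n|^2/|u_{n-1}|^2$ for fixed $u_0\neq0$ are then independent copies of $X=(D^\dagger D)_{11}$.

We find the law of $X$ by a Cayley transform, as was done for $N=1$ in Ref. [12]. Write $(1+r')(1-r')^{-1}=Y+iH$ with Hermitian $Y$ and $H$. Then

$$Y=(1-r')^{-1}(1-r'r'^\dagger)(1-r'^\dagger)^{-1}=DD^\dagger,\qquad 1+Y+iH=2(1-r')^{-1}.$$

The Jacobian is proportional to $|\det(1+Y+iH)|^{-4N}$. The joint density of $Y$ and $H$ is thus proportional to $(\det Y)^\kappa|\det(1+Y+iH)|^{-2(N+a)}$. We rescale $H\to(1+Y)^{1/2}H(1+Y)^{1/2}$, with Jacobian $\det(1+Y)^N$, and integrate over $H$:

$$\mathcal P(Y)\propto(\det Y)^{a-N}\det(1+Y)^{-2a-N}. \tag{34}$$

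The matrices $Y$ and $D^\dagger D$ have the same eigenvalues, and both laws are invariant under unitary conjugation. Hence $X$ is distributed as $Y_{11}$.

Let $c\in\mathbb C^{N-1}$ be the rest of the first column of $Y$, and let $Y'$ be the Schur complement of $Y_{11}=X$. Then

$$\det Y=X\det Y',\qquad \det(1+Y)=(1+X)\det\Big(1+Y'+\frac{cc^\dagger}{X(1+X)}\Big).$$

Rescaling $c$ by $\sqrt{X(1+X)}$ contributes the factor $[X(1+X)]^{N-1}$ and leaves the density (17). Its moments are

$$\langle X^s\rangle=\frac{\Gamma(a+s)\Gamma(a+1-s)}{\Gamma(a)\Gamma(a+1)},\qquad\text{so that}\qquad\langle\ln X\rangle=-\frac1a . \tag{35}$$

The law of large numbers, applied to a basis of vectors $u_0$, shows that almost surely all solutions (33) decay exponentially.

They are the only polynomially bounded solutions. Indeed, for any two solutions the current $\tilde u_n^\dagger u_n-\tilde v_n^\dagger v_n$ does not depend on $n$. It vanishes if one solution decays exponentially and the other is polynomially bounded. Testing against all solutions (33) forces $v_0=R_1u_0$, and $(u_0,v_0)$ determines the solution because the $\tau_n'$ are invertible.

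We repeat the argument on the left half and apply Fubini's theorem. Almost surely, for almost every $\omega$, there are unitary matrices $A(\omega)$ and $B(\omega)$ with the following property. A solution is polynomially bounded on the right exactly when $v_0=Bu_0$, and on the left exactly when $u_0=Av_0$. It then decays exponentially on that side.

#### 2. Spectral averaging

We pass to eigenstates by spectral averaging, a method due to Kotani and to Simon and Wolff [20]. Modify the walk by multiplying, after each step, $u_0$ by $e^{i\alpha}V_1$ and $v_0$ by $V_2$. Here $V_1,V_2$ are independent Haar matrices and $\alpha$ is uniform. This does not change the law of the walk. The matching conditions become

$$v_0=V_2Bu_0,\qquad e^{i\alpha}\Omega u_0=u_0,\qquad \Omega(\omega)=V_1AV_2B . \tag{36}$$

For given coins and $\omega$, the matrix $\Omega$ is Haar distributed and independent of $V_2$. Call $\omega$ regular if $A$ and $B$ exist and $\Omega$ has simple spectrum. Regularity does not depend on $\alpha$, and almost surely almost every $\omega$ is regular.

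For $t\ge1$, the matrix $\Pi^uU^t\Pi^u$ is a polynomial in $e^{i\alpha}$ without a constant term. The $\alpha$ average of the matrix spectral measure on $u_0$ is therefore $\mathbb 1\,d\omega/2\pi$. Consequently, for almost every $\alpha$ this measure is carried by regular frequencies.

It is also carried by frequencies which admit a nonzero polynomially bounded solution. To see this, let $\sigma_{ij}$ be the spectral measures of pairs of basis states. The derivatives $\psi(i)=d\sigma_{ij}/d\sigma_{jj}$ solve the eigenvalue equation, with $\psi(j)=1$ and $\int|\psi(i)|^2d\sigma_{jj}\le1$. Thus $\sum_n|\Pi_n\psi|^2/(1+n^2)$ is finite $\sigma_{jj}$-almost everywhere.

At a regular frequency such a solution is an eigenstate, and it is unique up to a factor. By translation and mirror symmetry, the whole spectrum is almost surely pure point. An eigenstate carries no current, so $|u_n|=|v_n|$, and hence $u_0\ne0$. Every eigenvalue thus has positive spectral weight on $u_0$. It is therefore regular and simple.

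Let $e^{-i\alpha_j(\omega)}$ and $e_j(\omega)$ be the eigenvalues and unit eigenvectors of $\Omega$. Consider the matrix measure

$$\frac{d\alpha}{2\pi}\sum_\psi u_0u_0^\dagger\,\delta(\omega-\omega_\psi)\,d\omega .$$

By (36), it is concentrated on the $N$ graphs $\alpha=\alpha_j(\omega)$. On the $j$th graph it equals $e_je_j^\dagger$ times a scalar measure in $\omega$. Its marginal is $\mathbb 1\,d\omega/2\pi$ and the $e_j$ are orthonormal, so each scalar measure equals $d\omega/2\pi$.

Averaging over eigenstates with the weight $|u_0|^2/N=w_0/2N$ is therefore equivalent to the following procedure. One draws the coins, $V_1$, $V_2$ and a uniform $\omega$ independently, and takes $u_0$ along a uniformly chosen eigenvector of $\Omega$.

Given the coins and $\omega$, the direction of $u_0$ is uniform and independent of $V_2$. The direction of $v_0=V_2Bu_0$ is then uniform and independent of that of $u_0$. The ratios $w_n/w_0$ on the right depend only on $\omega$, the direction of $u_0$ and the right coins. Those on the left depend only on $\omega$, the direction of $v_0$ and the left coins. Together with the preceding subsection this proves (18). Since $w_0>0$ for every eigenstate, (19) follows from (18) and (35).

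### C. Infinite-time profile

#### 1. Reduction to a Markov chain

For a simple pure point spectrum, time averaging removes the interference between different eigenstates. By (18),

$$p_\infty(n)=\frac1{2N}\Big\langle\sum_\psi w_0w_n\Big\rangle=\Big\langle\frac{W_n}{\sum_jW_j}\Big\rangle . \tag{37}$$

The sum $Z=\sum_{j\ge1}W_j$ is the unique solution in law of $Z=X(1+Z)$. Its distribution function is

$$\mu(y)=\Big(\frac{y}{1+y}\Big)^a,$$

a result of Chamayou and Letac [21]. Indeed, this law has $\langle Z^s\rangle=\Gamma(a+s)\Gamma(1-s)/\Gamma(a)$ and $\langle(1+Z)^s\rangle=\Gamma(a+1)\Gamma(1-s)/\Gamma(a+1-s)$. Their ratio is (35).

For $n\ge0$ put $S_n=\sum_{j<n}W_j/W_n$. Then

$$p_\infty(n)=\Big\langle\frac1{1+S_n+Z}\Big\rangle,\qquad S_{n+1}=\frac{1+S_n}{X_{n+1}}, \tag{38}$$

where $S_0$ has the law of $Z$, and $Z$ is independent of the chain $S_n$.

For $n=0$ we write $Z=T/(1-T)$ and $S_0=T'/(1-T')$, where $T$ and $T'$ are independent with density $aT^{a-1}$. This gives

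$$p_\infty(0)=\Big\langle\frac{(1-T)(1-T')}{1-TT'}\Big\rangle=\sum_{k\ge0}\frac{a^2}{(a+k)^2(a+k+1)^2},$$

which is (21). It agrees with the limit of the independently derived Eq. (14).

#### 2. Diagonalization

The function $\phi_\nu$ is the solution, regular at $y=0$, of

$$\mathcal L\phi_\nu=-(\tfrac14+\nu^2)\phi_\nu,\qquad \mathcal L=y(1+y)\partial_y^2+(1+a+2y)\partial_y .$$

The operator $\mathcal L$ is symmetric for the weight $\mu(y)\,dy$. We use three classical facts.

(i) The Jacobi, or generalized Mehler–Fock, transform $f\mapsto\int_0^\infty f\phi_\nu\,\mu\,dy$ is unitary from $L^2(\mu\,dy)$ onto $L^2(d\sigma)$ on $\nu>0$ [22], where

$$d\sigma=\frac1{2\pi}\left|\frac{\Gamma(\frac12+i\nu)\Gamma(a+\frac12+i\nu)}{\Gamma(a+1)\Gamma(2i\nu)}\right|^2d\nu=\frac{2\nu\sinh\pi\nu}{\pi a}\,\Lambda(\nu)\,d\nu .$$

(ii) For $c\ge0$ [18],

$$\int_0^\infty\frac{y^a\phi_\nu(y)\,dy}{(1+y)^{a+c+1}}=\frac{\Gamma(a+1)\,|\Gamma(c+\frac12+i\nu)|^2}{\Gamma(a+c+1)\Gamma(c+1)} . \tag{39}$$

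(iii) Bateman's integral [18] expresses $\phi_\nu$ through a Legendre function,

$$\phi_\nu(y)=\int_0^1a(1-s)^{a-1}P_{-1/2+i\nu}(1+2sy)\,ds .$$

In particular $|\phi_\nu|\le1$.

Put $\Sigma=1+y+y'$ and $k_c(y,y')=[(1+y)(1+y')]^c\,\Sigma^{-2c-1}$. For $c=0$ and $c=a$, differentiation in $y$ gives

$$\mathcal Lk_0=-\Big[\frac{1+a}{\Sigma}+\frac{2yy'}{\Sigma^2}\Big]k_0,\qquad \mathcal Lk_a=(a+1)\Big[a-(2a+1)\frac{\Sigma+2yy'}{\Sigma^2}\Big]k_a .$$

Both expressions are symmetric in $y$ and $y'$. We may therefore move $\mathcal L$ from $y$ to $y'$ in $\int k_c(y,y')\phi_\nu(y')\mu(y')\,dy'$ and integrate by parts. The boundary terms vanish because $\phi_\nu=O(y^{-1/2})$ and $\phi_\nu'=O(y^{-3/2})$ at infinity. The integral thus solves the equation for $\phi_\nu$ and is regular at zero, so it is a multiple of $\phi_\nu(y)$. Setting $y=0$ identifies the multiple with (39).

By (17), the transition density of the chain $S_n$ is $k_a(y,y')\mu(y')\,\Gamma(2a+1)/[\Gamma(a)\Gamma(a+1)]$. The case $c=a$ therefore gives

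$$\langle\phi_\nu(S_n)\rangle=\Lambda(\nu)^ng(\nu),\qquad g(\nu)=\langle\phi_\nu(Z)\rangle . \tag{40}$$

For $c=0$ the multiple is $\pi/\cosh\pi\nu$. Since $k_0(y,\cdot)\in L^2(\mu\,dy)$, inverting the transform gives

$$\frac1{1+y+y'}=\frac2a\int_0^\infty\nu\tanh(\pi\nu)\,\Lambda(\nu)\,\phi_\nu(y)\phi_\nu(y')\,d\nu . \tag{41}$$

The integral converges absolutely and uniformly, so the identity holds pointwise. Inserting (41) into (38) and using (40) proves (20).

#### 3. Special cases

For $a=1$ we have $\mathcal L\phi=(1+y)(y\phi)''$. Two integrations by parts and Eq. (39) give

$$-(\tfrac14+\nu^2)\,g=\int_0^\infty\frac{(y\phi_\nu)''}{1+y}\,dy=-1+2\int_0^\infty\frac{y\phi_\nu\,dy}{(1+y)^3}=-1+\Lambda ,$$

which is (22).

For $a\to\infty$, Stirling's formula gives $\Lambda^{|n|}\to e^{-(1/4+\nu^2)|\xi|}$. With $s$ distributed as in (iii), the variables $as$ and $a/Z$ tend to independent exponential variables. Thus $sZ$ has the limiting density $(1+y)^{-2}$. Equation (39) with $a=0$ and $c=1$ then yields $g\to\pi(\frac14+\nu^2)/\cosh\pi\nu$. Finally, the product formula for the gamma function gives $\Lambda\le[1+\nu^2/(a+\frac12)]^{-1}$. This bound justifies dominated convergence in (20) and proves (23).

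## V. CONCLUSION

We have shown that a quantum walk with a frequency-independent localization length can also have exactly solvable dynamics. For the coin ensemble (3), the mean absolute displacement and the return probability at every time follow from the transmission eigenvalues of one coin. The eigenstate intensities form a multiplicative random walk, and the infinite-time profile has an explicit integral representation. The localization length $L=2a$ is exactly the saturated mean displacement, so it can be read off from the bulk of a wave packet without resolving its tails.

The closed formulas rely on the specific distribution (3). For a fixed coin angle we have established the law $\ell_t=Lt/(L+t)$ only asymptotically as $\theta\to0$. The full profile at finite times remains open, as does the extension to coins with time-reversal symmetry. The exact curves provide a reference for experiments with programmable coins and for studies of nonlinear and interacting walks.
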